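\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,booktabs}
\usepackage[DIV=11]{typearea}
\usepackage[hidelinks]{hyperref}
\usepackage{cleveref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[numberlike=theorem]{lemma}
\declaretheorem[numberlike=theorem]{proposition}
\declaretheorem[numberlike=theorem]{corollary}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Top}{top}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{Dynamic Matroids: The Cost of Maintaining a Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of oracle calls needed to maintain a base of an $n$-element matroid whose elements are deleted one at a time. De Vos \textcircled{r} Grilnberger showed that $O(\log n)$ rank-queries per update suffice, and asked whether a sublinear number of independence-queries is possible. We prove that every deterministic or Las Vegas algorithm needs $\Omega(n/\log n)$ amortized independence-queries per deletion. For such algorithms, recomputing from scratch is optimal up to a logarithmic factor, and the two standard matroid oracles are exponentially far apart. An exponential gap remains when errors are allowed: Monte Carlo algorithms need $\tilde\Omega(n^{1/3})$ worst-case independence-queries per deletion.

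We also determine, up to polylogarithmic factors, the worst-case update \emph{time} in the dynamic rank oracle model, where the algorithm pays for editing its query sets. Maintaining a minimum weight base of a rank-$r$ matroid takes $\tilde\Omega(\sqrt r)$ operations, even with randomization. For deterministic algorithms this holds for maintaining any base. Both bounds match the data structure of Blikstad, Mukhopadhyay, Nanongkai, and Tu.

All lower bounds are unconditional, hold against an oblivious adversary, and allow arbitrary polynomial preprocessing.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}
Maintaining a base is the matroid version of maintaining a spanning forest, and it plays a similar role as a subroutine. It is used in the matroid union algorithm of Blikstad, Mukhopadhyay, Nanongkai, and Tu~\cite{BMNT23}, and the dynamic base packing and covering algorithms of de Vos \textcircled{r} Grilnberger~\cite{dVG25} are built on it. The best known cost per update is about $\log n$, $\sqrt n$, or $n$, depending on how the matroid is accessed. In this paper, we show that these differences are inherent.

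\paragraph{Matroids and Oracles.}
A matroid $\M$ on a ground set $E$ of size $n$ is a nonempty, downward closed family of \emph{independent} sets, such that for each $X\subseteq E$ all maximal independent subsets of $X$ have the same size. This size is the \emph{rank} $\rk(X)$, and a \emph{base} is an independent set of size $\rk(E)$. We refer to~\cite{Oxley11} for background. For an integer $s\ge0$, we call an independent set of size at least $\rk(E)-s$ an \emph{$s$-base}.

An \emph{independence-query} asks whether a set is independent, and a \emph{rank-query} asks for its rank. Neither accounts for the time needed to write the set down. The \emph{dynamic rank oracle} of~\cite{BMNT23} does. It stores a list of sets, called \emph{versions}, which initially contains only $\emptyset$. One operation either queries the rank of a version, or creates a new version by adding an element to, or removing an element from, any existing version. The number of operations is a lower bound on the running time in this model.

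\paragraph{Dynamic Matroids.}
Our lower bounds use deletions only. The adversary is oblivious: it fixes a matroid and a deletion sequence in advance. The algorithm first preprocesses the matroid. It then receives the deletions one by one, and after each it outputs a solution for the restriction to the surviving elements. It has unlimited computational power and may even query deleted elements.

Throughout, we assume that preprocessing makes at most $n^c$ oracle calls in expectation, where $c$ is an arbitrary fixed positive integer. Hidden constants may depend on $c$, and $n$ is sufficiently large. A fully dynamic algorithm with polynomial cost per update fits this description, since we can treat the insertion of the $n$ elements as preprocessing.

An algorithm is \emph{zero-error} if its outputs are correct for every outcome of its coins. This includes deterministic and Las Vegas algorithms. It is \emph{bounded-error} if each output is correct with probability at least $2/3$. It has \emph{update cost} $t$ if, on every input, each deletion takes at most $t$ oracle calls in expectation. A lower bound on the update cost is in particular a lower bound on the worst-case cost. The notations $\tilde O$ and $\tilde\Omega$ hide polylogarithmic factors.

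\paragraph{Maintaining a Base with Independence-Queries.}
De Vos \textcircled{r} Grilnberger~\cite{dVG25} maintain a minimum weight base deterministically with $O(\log n)$ rank-queries per update. Their insertion procedure only tests independence, but their deletion procedure relies on ranks. They ask whether deletions can be handled with a sublinear number of independence-queries. The baseline is recomputation.

\begin{restatable}{proposition}{Recompute}\label{prop:recompute}
An $s$-base can be maintained deterministically with $O(n/(s+1))$ worst-case independence-queries per deletion, for any $0\le s\le n$.
\end{restatable}

Our main result is that zero-error algorithms can do essentially no better, even without weights.

\begin{restatable}{theorem}{ZeroError}\label{thm:zero}
Let $0\le s\le n/100$. For every zero-error algorithm that maintains an $s$-base, there are a matroid on $n$ elements and a sequence of $\Theta(n)$ deletions on which the expected amortized number of independence-queries per deletion is
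\[
\Omega\!\left(\frac{n}{s+\log n}\right).
\]
In particular, maintaining a base takes $\Omega(n^2/\log n)$ queries in total, not counting preprocessing.
\end{restatable}

For zero-error algorithms, this answers the question of~\cite{dVG25} in the negative, up to a logarithmic factor. For $s\ge\log n$, the bound is tight up to a constant. An exponential separation between the two oracles also holds if we allow errors.

\begin{restatable}{theorem}{BoundedError}\label{thm:mc}
There is a constant $\alpha=\alpha(c)>0$ such that, for $0\le s\le\alpha n$, every bounded-error algorithm that maintains an $s$-base with independence-queries has update cost
\[
\Omega\!\left(\frac{n}{(s+n^{2/3}\log^{1/3}n)\log n}\right).
\]
In particular, maintaining a base has update cost $\Omega(n^{1/3}/\log^{4/3}n)$.
\end{restatable}

By \Cref{prop:recompute}, this is tight up to polylogarithmic factors for $s\ge n^{2/3}$.

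\paragraph{Update Time.}
With a dynamic rank oracle, Blikstad et al.~\cite{BMNT23} maintain a minimum weight base under deletions deterministically, with $\tilde O(n)$ preprocessing time and $\tilde O(\sqrt{\rk(E)})$ worst-case update time. The algorithm of~\cite{dVG25} asks far fewer queries, but comes without a time bound. We show that its query bound cannot be turned into a time bound.

\begin{restatable}{theorem}{UpdateTime}\label{thm:time}
With a dynamic rank oracle, the update cost is $\Omega(\sqrt{n/\log n})$, on matroids of rank $\Theta(n)$, for
\begin{enumerate}
\item[(a)] every bounded-error algorithm that maintains a minimum weight base, and
\item[(b)] every deterministic algorithm that maintains an arbitrary base.
\end{enumerate}
\end{restatable}

Thus the worst-case update time of~\cite{BMNT23} is optimal up to polylogarithmic factors. \Cref{tab:results} summarizes the bounds.

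\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\toprule
Oracle & Maintained set & Algorithms & Upper bound & Our lower bound\\
\midrule
rank & min.\ weight base & deterministic & $O(\log n)$ \cite{dVG25} & \\
dynamic rank & min.\ weight base & bounded-error & $\tilde O(\sqrt n)$ \cite{BMNT23} & $\tilde\Omega(\sqrt n)$\\
dynamic rank & base & deterministic & $\tilde O(\sqrt n)$ \cite{BMNT23} & $\tilde\Omega(\sqrt n)$\\
independence & base & zero-error & $O(n)$ & $\Omega(n/\log n)$\\
independence & $s$-base, $s\ge\log n$ & zero-error & $O(n/s)$ & $\Omega(n/s)$\\
independence & base & bounded-error & $O(n)$ & $\tilde\Omega(n^{1/3})$\\
independence & $s$-base, $s\ge n^{2/3}$ & bounded-error & $O(n/s)$ & $\tilde\Omega(n/s)$\\
\bottomrule
\end{tabular}
\caption{Worst-case cost per deletion. The two zero-error lower bounds also hold amortized over $\Theta(n)$ deletions.}
\label{tab:results}
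\end{table}

\paragraph{Bases in the Graphic Matroid.}
A minimum spanning forest can be maintained deterministically in polylogarithmic amortized time~\cite{HLT01}, and by a Las Vegas algorithm in subpolynomial worst-case time~\cite{NSW17}. By \Cref{thm:zero}, neither result extends to matroids given by an independence oracle. By \Cref{thm:time}, the second does not extend to matroids given by a dynamic rank oracle. There, the square-root bounds that go back to Frederickson~\cite{Fre85} and Eppstein, Galil, Italiano, and Nissenzweig~\cite{EGIN97} are the right ones.

\paragraph{Packing and Covering.}
The quantities approximated in~\cite{dVG25} are the fractional packing and covering numbers
\[
\Phi=\min_{X:\ \rk(E\setminus X)<\rk(E)}\frac{|X|}{\rk(E)-\rk(E\setminus X)}
\qquad\text{and}\qquad
\beta=\max_{X\ne\emptyset}\frac{|X|}{\rk(X)}.
\]
The proof of \Cref{thm:zero} applies to these as well, although the algorithm only outputs a number.

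\begin{restatable}{corollary}{PackCover}\label{cor:pack}
Let $0\le\eps\le1/400$. Every zero-error algorithm that maintains a $(1\pm\eps)$-approximation of $\Phi$, or of $\beta$, needs $\Omega(n/(\eps n+\log n))$ expected amortized independence-queries per deletion.
\end{restatable}

\paragraph{Other Lower Bounds.}
We are not aware of an earlier polynomial lower bound for maintaining a base in either oracle model. The closest result is by Eberle, Hommelsheim, Lindermayr, Liu, Megow, and Schl\"oter~\cite{EHLLMS24}. They show that a deterministic algorithm needs at least $n-\rk(E)$ independence-queries even if it is given a correctly predicted base, whereas a constant number of rank-queries suffices. This is a static bound. A dynamic algorithm can pay for such a verification during preprocessing, and can reuse old answers after each update.

Karp, Upfal, and Wigderson~\cite{KUW88} separate the two oracles in the parallel setting, where finding a base takes $\tilde\Omega(n^{1/3})$ rounds of independence-queries. Static lower bounds of $\Omega(n\log n)$ independence-queries are known for deterministic matroid intersection~\cite{BMNT23} and for computing connected components~\cite{AR26}. Banihashem, Hajiaghayi, JafariRaviz, and Mittal~\cite{BHJM26} prove quadratic static bounds when each query costs its size. In their model, queries cannot be obtained by editing earlier ones.

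\paragraph{Scope.}
Two questions remain open. For exact bases, bounded-error algorithms, and independence-queries, there is a gap between $n^{1/3}$ and $n$. Moreover, the sequences in \Cref{thm:mc,thm:time} have only $\tilde O(s+n^{2/3})$ and $\tilde O(\sqrt n)$ deletions. Unlike \Cref{thm:zero}, these theorems do not rule out a small amortized cost over $\Theta(n)$ deletions.

\subsection{Technical Overview}
Each hard matroid contains random sets of low rank, which polynomially many queries do not detect. Hiding a set in this way is a standard device, see, e.g., \cite{KUW88,GHIM09,SF11}. We arrange that a short sequence of deletions makes the hidden sets relevant, and that the algorithm then has almost linear work to do.

\subsubsection{Structural Results}
We use two elementary facts about the matroid formed by the columns of a real matrix. The first is the standard representation of nested matroids.

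\begin{restatable}{lemma}{Nested}\label{lem:nested}
Let $E=E_0\supseteq\dots\supseteq E_j$ and let $r_0>\dots>r_j>0$ be integers. Let $A$ be a real matrix with $r_0$ rows and column set $E$. Suppose $A$ has disjoint groups of rows $P_1,\dots,P_j$, where $P_i$ consists of $r_{i-1}-r_i$ rows that vanish on $E_i$, and that all other entries are algebraically independent. Then
\[
\rk(X)=\min\Bigl\{|X|,\ \min_{0\le i\le j}\bigl(r_i+|X\setminus E_i|\bigr)\Bigr\}.
\]
In particular, $X$ is independent if and only if $|X\cap E_i|\le r_i$ for all $i$.
\end{restatable}

The second is a linear version of the classical \emph{lift} of a matroid. For a matrix $A$ and a set $X$ of columns, let $V(X)$ be the space of kernel vectors of $A$ supported on $X$. Its dimension is $|X|-\rk(X)$.

\begin{restatable}{lemma}{Lift}\label{lem:lift}
Let $A$ be a real matrix with column set $E$, and let $P$ be a set of rows that vanish on $F\subseteq E$. For every linear map $\Psi\colon\R^F\to\R^P$, there is a matrix $A'$ that agrees with $A$ outside $P\times F$ and whose rank function $\rk'$ satisfies
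\begin{enumerate}
\item[(i)] $\rk'(X)\ge\rk(X)$ for all $X\subseteq E$, and
\item[(ii)] $\rk'(X)=\rk(X)+\dim\Psi(V(X))$ for all $X\subseteq F$.
\end{enumerate}
\end{restatable}

\subsubsection{Independence-Queries}
For \Cref{thm:zero} with $s=0$, we delete random batches of $\Theta(\log n)$ elements, and every batch lowers the rank. A zero-error algorithm must certify each drop. The batches are unpredictable, so no earlier query is dependent because of the new rank constraint. Each new query that is dependent for this reason is explained by one kernel vector. Unless there are $\Omega(n)$ of these, we can choose $\Psi$ to vanish on all of them, and \Cref{lem:lift} undoes the drop without changing any answer. This works however the queries overlap.

This argument does not apply to a bounded-error algorithm, since the lift depends on the coins. For \Cref{thm:mc} we use random blocks, with roughly the same number and size as in~\cite{KUW88}. After the deletions, the matroid is a direct sum of $q$ uniform blocks and a set $Z$ that lies in every base. Even if all other blocks are known, telling $Z$ apart from block $i$ takes $\Omega(|Z|)$ bits. These bits are carried by the queries that violate block $i$ and no other block. A query does this for at most one $i$, so the costs for the $q$ blocks add up. Isolating one of many symmetric parts is in the spirit of symmetrization in communication complexity~\cite{PVZ12}.

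\subsubsection{Update Time}
For \Cref{thm:time}, we first delete about $\sqrt n$ random elements. Every large precomputed version contains many of them, so the algorithm can bring only a few clusters of versions up to date. Then $O(\log n)$ further deletions expose a hidden hyperplane, and the algorithm has to find an element outside it. Only queries close to the up-to-date clusters can help. With weights, we show that these clusters miss a random lightest replacement. Without weights, we use \Cref{lem:lift} to make the answers constant around each cluster.

\subsection{Organization}
\Cref{sec:prelim} contains the recomputation algorithm and preliminaries. We prove the lower bounds for independence-queries in \Cref{sec:ind}, and those for the dynamic rank oracle in \Cref{sec:time}. The two structural lemmas are proved in \Cref{sec:struct}.

\section{Maintaining a Base by Recomputation}\label{sec:prelim}
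We begin with the simple upper bound, which we include for comparison.

\Recompute*
\begin{proof}
For $s\le1$, run the greedy algorithm after every deletion. Otherwise, let $h=\lfloor s/2\rfloor$ and divide the deletions into periods of length $h$. In the first period, output what remains of a precomputed base.

During each period, run the greedy algorithm from scratch in the background. Scan $\lceil n/h\rceil$ surviving elements per deletion, and drop an accepted element when it is deleted. Let $I$ be the result at the end of the period. Every surviving element is spanned by the elements that were accepted at some point, and there are at most $|I|+h$ of those. Hence $I$ is an $h$-base. Throughout the next period, output its surviving part, which is a $2h$-base.
\end{proof}

\paragraph{Preliminaries.}
We use Hoeffding's inequality for sampling without replacement.

\begin{lemma}[\cite{Hoe63}]\label{lem:hoeffding}
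Let $X\subseteq U$ with $|X|=\mu|U|$, let $Y$ be a uniformly random $d$-subset of $U$, and let $\delta>0$. Each of the events $|X\cap Y|\ge(\mu+\delta)d$ and $|X\cap Y|\le(\mu-\delta)d$ has probability at most $e^{-2\delta^2d}$.
\end{lemma}

We will compare the \emph{real run} of an algorithm with an \emph{ideal run}, which has the same coins and deletions but receives answers from a simpler rule. If these answers become inconsistent with every matroid, we let the algorithm halt. The two runs coincide up to the first query on which the rule gives a wrong answer.

We also \emph{truncate} bounded-error algorithms of update cost $t$. We stop the algorithm if preprocessing is about to exceed $n^{c+1}$ calls. We give a designated group of $k$ deletions a budget of at least $12tk$ calls, and stop the algorithm if it is about to exceed this budget. A stopped run counts as a failure. With at most two groups, Markov's inequality shows that the final output is still correct with probability at least
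\begin{equation}\label{eq:truncate}
\frac23-\frac1n-\frac2{12}=\frac12-\frac1n .
\end{equation}

\section{Lower Bounds for Independence-Queries}\label{sec:ind}

\subsection{Zero-Error Algorithms}

\paragraph{The Instance.}
Given $0\le s\le n/100$, set
\[
\sigma=\max\{s+1,\lceil(c+4)\ln n\rceil\},\qquad d=8\sigma,\qquad J=\Bigl\lfloor\frac{n}{4d}\Bigr\rfloor,\qquad r_j=\Bigl\lfloor\frac n2\Bigr\rfloor-j\sigma .
\]
Let $E_0=E$. For $j=1,\dots,J$, let $D_j$ be a uniformly random $d$-subset of $E_{j-1}$, and let $E_j=E_{j-1}\setminus D_j$. We have $d\le n/8$ and $n/8\le Jd\le n/4$. Hence, for all $0\le j\le J$,
\begin{equation}\label{eq:sizes}
r_j\ge 3n/8\qquad\text{and}\qquad |E_j|-r_j\ge n/4 .
\end{equation}

We call the inequality $|X\cap E_i|\le r_i$ \emph{constraint $i$}. Let $\M_j$ be the matroid on $E$ defined by constraints $0,\dots,j$, as in \Cref{lem:nested}. The input matroid is $\M=\M_J$. In \emph{phase $j$}, the elements of $D_j$ are deleted in increasing order of their names. Preprocessing is phase $0$. Let $Q=n^{c+2}$.

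First, we show that the algorithm does not see a constraint before its phase.

\begin{lemma}\label{lem:future}
With probability at least $1-1/n$, each of the first $Q$ queries receives the same answer in $\M$ as in $\M_j$, where $j$ is the phase in which it is asked.
\end{lemma}
\begin{proof}
Fix the coins. In the ideal run, answer the queries of phase $j$ according to $\M_j$. The part of this run before phase $i$ is determined by $D_1,\dots,D_{i-1}$.

A set that is dependent in $\M_j$ is dependent in $\M$. So if a query $X$ of phase $j$ is answered wrongly, then the first constraint $i$ that it violates has $i>j$. Since $X$ satisfies constraint $i-1$, we get
\begin{equation}\label{eq:early}
|X\cap E_{i-1}|>r_i\ge\tfrac38|E_{i-1}|
\qquad\text{and}\qquad
|X\cap D_i|<r_{i-1}-r_i=d/8 .
\end{equation}

Fix $1\le i\le J$ and $\ell\le Q$, and condition on $D_1,\dots,D_{i-1}$. This determines whether the $\ell$-th query of the ideal run is asked before phase $i$, and if so, which set $X$ it is. The set $D_i$ is still uniform. By \Cref{lem:hoeffding} with $\delta=1/4$, the probability of \eqref{eq:early} is at most $e^{-d/8}=e^{-\sigma}$. A union bound over $i$ and $\ell$ gives $JQe^{-\sigma}\le1/n$. Outside this event, the two runs agree on the first $Q$ queries.
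\end{proof}

Next, we show that a phase with few queries leaves the rank undetermined.

\begin{lemma}\label{lem:ambiguous}
Consider a run with fewer than $Q$ queries in total, in which the event of \Cref{lem:future} holds. Suppose that phase $j\ge1$ has fewer than $n/8$ queries. Then there is a matroid $\M'$ on $E$, with rank function $\rk'$, that agrees with all answers up to the end of phase $j$, and such that
\[
\rk'(E_j)=r_j+\sigma\qquad\text{and}\qquad \rk'(X)\ge\min\{|X|,r_j\}\quad\text{for all }X\subseteq E_j .
\]
\end{lemma}
\begin{proof}
Represent $\M_j$ by the matrix $A$ of \Cref{lem:nested}. Its row group $P_j$ consists of $\sigma$ rows that vanish on $E_j$.

For every query $X$ of phase $j$ that violates constraint $j$, choose a nonzero vector $v_X\in V(X\cap E_j)$. Let $W\subseteq V(E_j)$ be the span of these vectors. By \eqref{eq:sizes},
\[
\dim V(E_j)-\dim W\ge n/4-n/8\ge\sigma .
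\]
So there is a linear map $\Psi\colon\R^{E_j}\to\R^{P_j}$ that vanishes on $W$ and maps $V(E_j)$ onto $\R^{P_j}$. Apply \Cref{lem:lift} with $P=P_j$ and $F=E_j$, and let $\M'$ be the matroid of $A'$. The restriction of $\M_j$ to $E_j$ is uniform of rank $r_j$, so (ii) and (i) give the two statements about $\rk'$.

It remains to check the answer to each query $X$ asked up to the end of phase $j$. There are three cases.
\begin{itemize}
\item \emph{The answer was `independent'.} Then $X$ is independent in $\M_j$, and by (i) also in $\M'$.
\item \emph{$X$ violates a constraint $i<j$.} The matrix $A'$ has $r_0$ rows, and the $r_0-r_i$ rows in $P_1\cup\dots\cup P_i$ still vanish on $E_i$. Thus $\rk'(E_i)\le r_i$, and $X$ is dependent in $\M'$.
\item \emph{The answer was `dependent', but $X$ satisfies constraints $0,\dots,j-1$.} By the event of \Cref{lem:future}, $X$ was asked in phase $j$ and violates constraint $j$. Since $\Psi v_X=0$, the map $\Psi$ is not injective on $V(X\cap E_j)$. By (ii), the set $X\cap E_j$ is dependent in $\M'$, and so is $X$.\qedhere
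\end{itemize}
\end{proof}

\ZeroError*
\begin{proof}
Suppose that a phase $j$ as in \Cref{lem:ambiguous} exists. Run the algorithm on $\M'$ with the same coins and the deletions of the first $j$ phases. It receives the same answers, so it ends with the same output $I\subseteq E_j$. Correctness on $\M$ requires $|I|\le r_j$. Correctness on $\M'$ requires $|I|\ge r_j+\sigma-s>r_j$. This is a contradiction.

With probability at least $1-1/n-2/n^2\ge1/2$, the event of \Cref{lem:future} holds and preprocessing makes at most $Q/2$ queries. In that case, either the deletions take at least $Q/2\ge Jn/8$ queries, or the run has fewer than $Q$ queries and each of the $J$ phases takes at least $n/8$. Hence the $Jd=\Theta(n)$ deletions take at least $Jn/16$ queries in expectation over the instance and the coins. The same bound then holds for some fixed instance. Per deletion, this is $n/(16d)=\Omega(n/(s+\log n))$.
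\end{proof}

Both $\M$ and $\M'$ are represented by real matrices. So the theorem holds even for algorithms that only have to be correct on linear matroids.

\PackCover*
\begin{proof}
Use the instance above with $s=\lceil3\eps n\rceil$, so that $\sigma>3\eps n$. It suffices to rule out a phase $j$ as in \Cref{lem:ambiguous}, as the count of queries is then unchanged. Let $x=|E_j|/r_j$.

The ratio $r_i/|E_i|$ increases with $i$, because $\sigma/d=1/8<r_0/n$. So for $X\subseteq E_j$ and $i\ge j$, we have $r_i+|X\setminus E_i|\ge|X|/x$. For $i<j$, we have $r_i>r_j\ge|X|/x$. By \Cref{lem:nested}, it follows that $\rk(X)\ge|X|/x$ in $\M$, with equality for $X=E_j$. This also gives $\rk(E_j)-\rk(E_j\setminus X)\le|X|/x$. Thus the restriction of $\M$ to $E_j$ has $\Phi=\beta=x$.

Now consider $\M'$, and let $x'=(|E_j|-\sigma)/r_j\ge1$. A nonempty set $X\subseteq E_j$ with $|X|\le|E_j|-\sigma$ satisfies $|X|/\rk'(X)\le x'$. If $|X|=|E_j|-\sigma+a$ with $0<a\le\sigma$, then $\rk'(X)\ge\rk'(E_j)-(\sigma-a)=r_j+a$, and again $|X|/\rk'(X)\le x'$. Thus the restriction of $\M'$ to $E_j$ has
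\[
\Phi\le\frac{|E_j|}{\rk'(E_j)}\le\beta\le x'\le(1-\sigma/n)\,x .
\]
Since $(1+\eps)(1-\sigma/n)<1-\eps$, no estimate is valid for both matroids.
\end{proof}

\subsection{Bounded-Error Algorithms}

\paragraph{The Instance.}
Let $\gamma=c+3$ and $\alpha=1/(16\gamma+64)$. Given $0\le s\le\alpha n$, let $b$ be the smallest even integer with $b\ge\max\{8s,\,n^{2/3}\ln^{1/3}n\}$. Set
\[
q=\lfloor n/b\rfloor-\gamma-2,\qquad k=n-(q+1)b,\qquad r=qb/2+b .
\]
Then $(\gamma+1)b\le k<(\gamma+2)b$. Since $b\le n/(2\gamma+6)$, we also have $qb\ge n/2$.

Choose a uniformly random partition of $E$ into \emph{blocks} $S_1,\dots,S_q$ of size $b$, a set $Z$ of size $b$, and a set $D$ of size $k$. A set $X$ is independent if
\[
|X|\le r\qquad\text{and}\qquad|X\cap S_i|\le b/2\quad\text{for all }i .
\]
This is a truncated partition matroid. The adversary deletes the elements of $D$ in increasing order of their names. Afterwards the rank is still $r$. Hence every $s$-base $B$ of the remaining matroid satisfies
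\begin{equation}\label{eq:output}
|B\cap Z|\ge b-s\ge 7b/8\qquad\text{and}\qquad|B\cap(S_i\cup Z)|\le3b/2\quad\text{for all }i .
\end{equation}

\BoundedError*
\begin{proof}
Let $T=\lfloor qb/(64\ln n)\rfloor=\Omega(n/\log n)$. It suffices to show that the update cost $t$ satisfies $12tk>T$. Suppose not, and truncate the algorithm with a budget of $T$ queries for the $k$ deletions. We fix the coins and show that the success probability over the random instance is $o(1)$, which contradicts \eqref{eq:truncate}.

In the ideal run, a preprocessing query $X$ is declared independent exactly if $|X|\le r$, and all later queries are answered truthfully. The preprocessing queries of this run form a fixed list. Note that
\[
\frac rn=\frac{n-k+b}{2n}\le\frac12-\frac{\gamma b}{2n} .
\]
By \Cref{lem:hoeffding}, a fixed set of size at most $r$ has more than $b/2$ elements in $S_i$ with probability at most $\exp(-\gamma^2b^3/(2n^2))\le n^{-(c+3)}$. There are at most $n^{c+1}$ queries and $n$ blocks, so the real and ideal runs differ with probability at most $1/n$. From now on, we consider the ideal run.

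Call a query $X$ asked after preprocessing \emph{critical for $i$} if $|X|\le r$ and $S_i$ is the only block in which $X$ has more than $b/2$ elements. Let $N_i$ be the number of queries that are critical for $i$. A query is critical for at most one index, so every run has an index $i$ with $N_i\le T/q$.

Fix $i$, and condition on $D$ and on all blocks other than $S_i$. This fixes $U=S_i\cup Z$, and $Z$ is a uniformly random $b$-subset of $U$. A query is dependent exactly if it has size more than $r$, violates one of the fixed blocks, or is critical for $i$. So the run, and hence its final output $B$, is determined by the positions in $\{1,\dots,T\}$ of the queries that are critical for $i$. The runs with $N_i\le T/q$ therefore produce at most $(T+1)^{T/q}\le n^{T/q}\le e^{b/64}$ different outputs.

Consider one of these outputs $B$. If $|B\cap U|>3b/2$, then $B$ violates \eqref{eq:output} for every $Z$. Otherwise $B$ contains at most three quarters of $U$, and \Cref{lem:hoeffding} with $\delta=1/8$ gives $\Pr(|B\cap Z|\ge7b/8)\le e^{-b/32}$. A union bound over the outputs yields
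\[
\Pr(\text{the output is an $s$-base and }N_i\le T/q)\le e^{b/64}e^{-b/32}=e^{-b/64} .
\]
Summing over $i$, we find that the real run succeeds with probability at most $1/n+qe^{-b/64}=o(1)$.
\end{proof}

\section{Lower Bounds for the Dynamic Rank Oracle}\label{sec:time}
In this section, we prove the following theorem. Both parts use the same deletions.

\UpdateTime*

\subsection{Live Versions}
Set
\[
p=\lceil5(c+3)\ln n\rceil,\quad w=\lceil\sqrt{np}\,\rceil,\quad m=w\Bigl\lfloor\frac{n}{5w}\Bigr\rfloor,\quad r=2m,\quad T=\Bigl\lfloor\frac m{1000}\Bigr\rfloor,\quad\tau=\Bigl\lfloor\frac w{40}\Bigr\rfloor .
\]
Fix a set $H\subseteq E$ of $m$ \emph{heavy} elements, and call the elements of $L=E\setminus H$ \emph{light}. We have $4m\le|L|\le5m$. In phase~1, the adversary deletes a uniformly random $w$-subset $D_1$ of $L$. In phase~2, it deletes a uniformly random $p$-subset $D_2$ of $L\setminus D_1$. Let $E'=E\setminus(D_1\cup D_2)$.

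Suppose that the update cost $t$ satisfies $12tw\le T$ and $12tp\le\tau$. We will derive a contradiction, which shows that
\[
t>\min\Bigl\{\frac{T}{12w},\frac{\tau}{12p}\Bigr\}=\Omega\bigl(\sqrt{n/\log n}\bigr).
\]
Truncate the algorithm with a budget of $T$ operations for phase~1 and $\tau$ operations for phase~2.

Call a set $X$ \emph{relevant} if $X\subseteq E'$ and $|X|\ge r$. A relevant set has at least $m$ light elements. In every matroid below, each set $X$ that is not relevant has rank $\min\{|X|,r\}$. In the ideal run, all queries before phase~2 are answered by this formula. We specify the answers in phase~2 later.

The versions form a rooted tree, where the parent of a version is the one it was created from. Call a version $X$ \emph{live} if it exists at the end of phase~1 and satisfies
\[
|X\cap L|\ge m-\tau\qquad\text{and}\qquad|X\cap D_1|\le\tau .
\]
The \emph{origin} of a version is its nearest ancestor, possibly itself, that exists at the end of phase~1. Every version is obtained from its origin by at most $\tau$ edits. Hence the origin of a relevant version is live.

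\begin{lemma}\label{lem:live}
For any fixed coins, the ideal run has the following properties with probability $1-o(1)$ over $D_1$ and $D_2$.
\begin{enumerate}
\item[(i)] No relevant set is queried before phase~2.
\item[(ii)] The live versions lie in disjoint connected subtrees $\T_1,\dots,\T_g$ of versions created in phase~1, where $g\le40T/w$ and $\sum_i|\T_i|\le T$.
\end{enumerate}
\end{lemma}
\begin{proof}
The at most $n^{c+1}+T$ queries before phase~2 do not depend on $D_2$. A fixed set with at least $m$ elements in $L\setminus D_1$ avoids $D_2$ with probability at most $(4/5)^p\le n^{-(c+3)}$. A union bound gives~(i).

The versions that exist after preprocessing do not depend on $D_1$. If such a version has at least $m/2\ge|L|/10$ light elements, then by \Cref{lem:hoeffding} it has at least $w/20$ elements in $D_1$, except with probability $e^{-w/200}$. With probability $1-o(1)$, this holds for all of these versions. Then each live version differs from each preprocessing version in at least
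\[
\min\{w/20-\tau,\ m/2-\tau\}\ge w/40
\]
elements.

Consider the forest formed by the at most $T$ versions created in phase~1. The root of each of its trees is a child of a preprocessing version. So a tree that contains a live version has at least $w/40$ vertices. Take these trees as $\T_1,\dots,\T_g$.
\end{proof}

\subsection{Minimum Weight Base}
\begin{proof}[Proof of \Cref{thm:time}(a)]
Give the light elements weight $1$ and the heavy elements the distinct weights $2,\dots,m+1$. Divide $H$, in order of weight, into intervals of $w$ elements. Choose $f\in H$ uniformly and independently of the deletions. Let $Z$ be the union of the intervals after the one containing $f$, and set
\[
F_0=E'\setminus Z\qquad\text{and}\qquad F=F_0\setminus\{f\}.
\]
The input matroid is given by the constraints $|X|\le r$ and $|X\cap F|\le r-1$. By \Cref{lem:nested}, a set $X$ has rank $\min\{|X|,r\}$, unless $X\subseteq F$ and $|X|\ge r$, in which case it has rank $r-1$. The lightest element of $E'\setminus F$ is $f$. So after the deletions, every minimum weight base consists of $f$ and $r-1$ light elements.

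In phase~2 of the ideal run, answer according to the same rule with $F_0$ in place of $F$. Then the ideal run is independent of $f$ before phase~2, and afterwards it depends on $f$ only through its interval. Fix the coins, and fix $D_1,D_2$ for which the properties in \Cref{lem:live} hold.

For a version $X$, let $\Top(X)$ consist of the $w+\tau$ heaviest elements of $X\cap H$, or of all of $X\cap H$ if there are fewer. One edit brings at most one new element into $\Top(X)$. Let $K$ be the union of $\Top(X)$ over all versions in $\T_1,\dots,\T_g$. Then $K$ does not depend on $f$, and
\[
|K|\le g(w+\tau)+T\le42T .
\]

Suppose that the real and ideal runs differ. By \Cref{lem:live}(i), they first differ in phase~2, on a query $X$ with $f\in X\subseteq F_0$ and $|X|\ge r$. The origin $X_0$ of $X$ is live. Since $X$ avoids $Z$, we have $|X_0\cap Z|\le\tau$. Thus at most $w+\tau$ elements of $X_0$ are at least as heavy as $f$, and $f\in X_0$ implies $f\in K$. If $f\notin X_0$, then $f$ was added to a version in phase~2.

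Consequently, the real run can only succeed if one of the following happens in the ideal run:
\begin{itemize}
\item $f\in K$, which has probability at most $42T/m$;
\item $f$ is added to a version in phase~2, which has probability at most $\tau/w$;
\item $f$ is the only heavy element of the final output, which has probability at most $1/w$.
\end{itemize}
The last two bounds hold because $f$ is uniform in its interval, given the ideal run. In total, the success probability is at most $42/1000+1/40+o(1)$, which contradicts \eqref{eq:truncate}.
\end{proof}

\subsection{Arbitrary Base}
\begin{proof}[Proof of \Cref{thm:time}(b)]
Fix $D_1,D_2$ for which the properties in \Cref{lem:live} hold. We choose the answers in phase~2, and then construct a matroid that agrees with the whole ideal run and on which that run fails. As the algorithm is deterministic, this matroid and the deletions form a fixed input.

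Let $A$ be the matrix of \Cref{lem:nested} for the constraints $|X|\le r$ and $|X\cap E'|\le r-1$. One of its $r$ rows vanishes on $E'$. For $X\subseteq E'$, we have $\dim V(X)=\max\{0,|X|-r+1\}$. Adding an element to $X$ enlarges $V(X)$ by at most one dimension.

\emph{Marking the trees.}
Let $C_i$ be the set of elements of $E'$ that lie in every version of $\T_i$, and let $U_i$ be the set of elements of $E'$ that lie in some version of $\T_i$. Since $\T_i$ is connected, $|U_i\setminus C_i|\le|\T_i|$. Start with $W=\{0\}$. As long as some unmarked tree $\T_i$ satisfies
\[
\dim(W+V(C_i))\le\dim W+2\tau+1,
\]
mark it and replace $W$ by $W+V(U_i)$. This raises $\dim W$ by at most $2\tau+1+|\T_i|$. At the end, $\dim W\le g(2\tau+1)+T\le4T$, and
\begin{equation}\label{eq:unmarked}
\dim(W+V(C_i))\ge\dim W+2\tau+2\qquad\text{for every unmarked }\T_i .
\end{equation}

\emph{Answering the queries.}
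In phase~2, answer a relevant query by $r-1$ if its origin lies in a marked tree, and by $r$ otherwise. Answer every other query $X$ by $\min\{|X|,r\}$.

\emph{Constructing the matroid.}
After the run, enlarge $W$ to a space $W'$ as follows. Go through the versions $X$ created in phase~2 whose origin lies in a marked tree, in order of creation, and add $V(X\cap E')$. The corresponding space of the parent is already included, so each step adds at most one dimension. If the final output is an $r$-subset $B$ of $E'$, also add the one-dimensional space $V(B)$. Then
\[
\dim W'\le\dim W+\tau+1<m<\dim V(E').
\]

Let $X$ be a relevant query whose origin lies in an unmarked tree $\T_i$. It contains all but at most $\tau$ elements of $C_i$. By \eqref{eq:unmarked}, $\dim(W+V(X))\ge\dim W+\tau+2>\dim W'$, and so $V(X)\not\subseteq W'$.

A real vector space is not a finite union of proper subspaces. Hence there is a linear functional $\Psi$ on $\R^{E'}$ that vanishes on $W'$, but not on $V(E')$ and not on any of the spaces $V(X)$ from the previous paragraph. Apply \Cref{lem:lift} to $A$ and $\Psi$, with $F=E'$.

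In the resulting matroid, each set $X$ that is not relevant has rank $\min\{|X|,r\}$, by part~(i) of that lemma and because there are $r$ rows. By part~(ii), a relevant set $X$ has rank $r-1$ if $\Psi$ vanishes on $V(X)$, and rank $r$ otherwise. So all answers in phase~2 are correct, and by \Cref{lem:live}(i) so are all earlier answers. Moreover, $E'$ has rank $r$. If the output is an $r$-subset $B$ of $E'$, then $\Psi$ vanishes on $V(B)$, so $B$ is dependent. Thus, on this input, the algorithm either exceeds its budget or outputs a set that is not a base. This is a contradiction.
\end{proof}

\section{Nested Matroids and Lifts}\label{sec:struct}
It remains to prove the two structural lemmas.

\Nested*
\begin{proof}
The nonzero entries are algebraically independent, so no terms cancel in any determinant. Hence $\rk(X)$ is the size of a maximum matching of $X$ to the rows, in the bipartite graph of nonzero entries. Write $N(Y)$ for the set of rows adjacent to a column set $Y$. By the defect form of Hall's theorem,
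\[
\rk(X)=\min_{Y\subseteq X}\bigl(|X\setminus Y|+|N(Y)|\bigr).
\]
The choice $Y=\emptyset$ gives $|X|$. For nonempty $Y$, let $i$ be the largest index with $Y\subseteq E_i$. The rows that vanish on $Y$ are exactly those in $P_1\cup\dots\cup P_i$. So $|N(Y)|=r_i$, and $Y$ gives at least $r_i+|X\setminus E_i|$. Conversely, for every $i$, the choice $Y=X\cap E_i$ gives at most $r_i+|X\setminus E_i|$.
\end{proof}

\Lift*
\begin{proof}
Obtain $A'$ by writing the matrix of $\lambda\Psi$ into the zero block $P\times F$. Choose $\lambda>0$ so small that every nonzero minor of $A$ stays nonzero. This gives~(i).

Let $X\subseteq F$ and let $v$ be supported on $X$. On the rows in $P$, the vector $Av$ is zero and $A'v$ equals $\lambda\Psi v$. On all other rows, $Av$ and $A'v$ agree. Thus $A'v=0$ if and only if $v\in V(X)\cap\ker\Psi$. It follows that
\[
\rk'(X)=|X|-\dim\bigl(V(X)\cap\ker\Psi\bigr)=\rk(X)+\dim\Psi(V(X)).\qedhere
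\]
\end{proof}

\end{document}
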